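\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main-thm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\id}{\mathsf{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\env}{\mathrm{e}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\Dm}{\mathsf{D}^{-}}
\newcommand{\Kb}{\mathsf{K}^{\mathsf{b}}}
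\newcommand{\Dsg}{\mathsf{D}_{\mathsf{sg}}}
\newcommand{\Fg}{\textup{\textsf{Fg}}}
\newcommand{\lxr}{\longrightarrow}

\begin{document}

\title[Gorensteinness, singular equivalences and cohomology of corner algebras]
{Gorensteinness, singular equivalences and finite generation of
cohomology for corner algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $a$ be an idempotent in an artin algebra $\Lambda$.  A theorem of
Psaroudakis, Skarts\ae{}terhagen and Solberg compares $\Lambda$ with
$a\Lambda a$ in four respects: extension groups of high degree,
singularity categories, Gorensteinness, and the finite generation
condition \Fg{}.  We give a short proof of the whole theorem under its
original hypotheses.  The singular equivalence is inverted by the
underived functor $\Lambda a\otimes_{a\Lambda a}-$.  The comparison of
Hochschild cohomology follows from the comparison of extension groups
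by the five lemma, and \Fg{} is reduced to the finite generation of a
single module that the two algebras share.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

The subject of this paper is the homological information that survives
the passage from an artin algebra $\Lambda$ to a corner algebra
$a\Lambda a$.  We recall the invariants in question, state the theorem
of Psaroudakis, Skarts\ae{}terhagen and Solberg \cite{PSS} that
compares them, and then outline a short proof.  Other approaches are
discussed in Section~\ref{sec:comparison}.

Snashall and Solberg \cite{SS} used Hochschild cohomology to attach
support varieties to modules over a finite dimensional algebra.  These
varieties behave much like those for finite groups when the algebra
satisfies a finiteness condition known as \Fg{}, and this condition
forces the algebra to be Gorenstein \cite{EHSST}.  The singularity
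category of Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov} is the
bounded derived category modulo the perfect complexes.  All three
notions concern cohomology in high degrees.

This motivates the following notion from \cite{PSS}.  The functor
$e\colon\fmod\Lambda\to\fmod a\Lambda a$, $M\mapsto aM$, is an
\textbf{eventually homological isomorphism} if, for some integer $t$,
the groups $\Ext^j_\Lambda(M,N)$ and $\Ext^j_{a\Lambda a}(aM,aN)$ are
isomorphic for all $M$, $N$ and all $j>t$.  The isomorphisms are not
required to be induced by $e$.

\begin{main-thm}[\cite{PSS}]
Let $a$ be an idempotent in an artin $k$-algebra $\Lambda$, and put
$\Gamma=a\Lambda a$ and
$T=(\Lambda/\langle a\rangle)/\rad(\Lambda/\langle a\rangle)$.  We name
four conditions:
\begin{align*}
(\alpha)\ \ \id_\Lambda T&<\infty, &
(\beta)\ \ \pd_\Gamma a\Lambda&<\infty,\\
(\gamma)\ \ \pd_\Lambda T&<\infty, &
(\delta)\ \ \pd_{\Gamma^\op}\Lambda a&<\infty.
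\end{align*}
\begin{enumerate}
\item Each of the pairs $(\alpha),(\beta)$ and $(\gamma),(\delta)$ is
necessary and sufficient for $e$ to be an eventually homological
isomorphism.
\item The pair $(\beta),(\gamma)$ is necessary and sufficient for $e$
to induce an equivalence $\Dsg(\Lambda)\to\Dsg(\Gamma)$ of singularity
categories.
\item If $e$ is an eventually homological isomorphism, then $\Lambda$
is Gorenstein exactly when $\Gamma$ is.
\item If $e$ is an eventually homological isomorphism, $k$ is a field,
and the $\Lambda^\env$-module
$(\Lambda/\rad\Lambda)\otimes_k(\Lambda^\op/\rad\Lambda^\op)$ is
semisimple, then $\Lambda$ satisfies \Fg{} exactly when $\Gamma$ does.
\end{enumerate}
\end{main-thm}

The four parts are Theorems~\ref{thm:ext}, \ref{thm:sing},
\ref{thm:gor} and~\ref{thm:fg}, in this order.  We use no result of
\cite{PSS}.  Apart from textbook homological algebra, the only input is
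the graded commutativity of Hochschild cohomology and of its action on
extension groups.

The paper is arranged as follows.  Section~\ref{sec:prelim} fixes
notation.  In Section~\ref{sec:ext} we note that, under $(\gamma)$, a
complex with bounded cohomology is perfect as soon as $e$ makes it
acyclic.  Part (i) follows by applying this to one mapping cone, and
part (iii) is deduced in Section~\ref{sec:gor}.

In Section~\ref{sec:sing} the same observation shows that
$\Lambda a\otimes_\Gamma-$, although it need not be exact, is well
defined on singularity categories.  It is then a quasi-inverse of $e$,
which gives part (ii).

Section~\ref{sec:fg} treats part (iv), where the gain is largest.  The
idea is to allow arbitrary coefficients in Hochschild cohomology.  For
the coefficients $\Hom_k(M,N)$, the comparison of $\Lambda$ with
$\Gamma$ is part (i).  These bimodules contain all the simple ones as
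summands, so the five lemma extends the comparison to every bimodule.
Finally, \Fg{} can be read off from the high degree cohomology of one
bimodule.

\subsection*{Conventions and Notation}
Modules are finitely generated left modules, and $\fmod\Lambda$ is
their category.  The letters $\Lambda$, $a$, $\Gamma$, $T$ and $e$ keep
the meanings above, and $D$ is the standard duality.  Complexes are
indexed cohomologically.  For complexes $X$ and $Y$, an undecorated
$\Hom(X,Y)$ is taken in the derived category of bounded above
complexes.  Thus $\Ext^j(M,N)=\Hom(M,N[j])$, and the Yoneda product is
composition.

\section{Preliminaries}
\label{sec:prelim}

This section records the standard facts and the definitions that the
proof requires.

\subsection{Corner algebras and singularity categories}
\label{subsec:corner}

The functor $e\cong\Hom_\Lambda(\Lambda a,-)$ is exact.  Its left
adjoint
\[
l=\Lambda a\otimes_\Gamma-\colon\fmod\Gamma\lxr\fmod\Lambda
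\]
preserves projective modules, and the unit $Y\to elY$ is an
isomorphism.  Hence $e$ is essentially surjective, and $e$ turns the
counit $leM\to M$ into an isomorphism.  We apply both functors to
complexes term by term.  Being exact, $e$ passes to derived categories
and gives maps
\[
e^j\colon\Ext^j_\Lambda(M,N)\lxr\Ext^j_\Gamma(aM,aN).
\]
The simple modules annihilated by $a$ are the simple summands of $T$.

A complex is \textbf{perfect} if it is isomorphic in the derived
category to a bounded complex of projective modules.  A module is
perfect exactly when its projective dimension is finite.  The perfect
complexes form a thick subcategory of $\Db(\fmod\Lambda)$, and the
Verdier quotient by it is the \textbf{singularity category}
$\Dsg(\Lambda)$.  To say that $e$ induces an equivalence of singularity
categories means that $e$ preserves perfect complexes and that the
resulting triangle functor $\Dsg(\Lambda)\to\Dsg(\Gamma)$ is an
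equivalence.

\subsection{Hochschild cohomology}
\label{subsec:hh}

Suppose that $k$ is a field.  By a bimodule we mean a module over
$\Lambda^\env=\Lambda\otimes_k\Lambda^\op$.  For a bimodule $X$, put
\[
\HH^*(\Lambda,X)=\bigoplus_{j\ge0}\Ext^j_{\Lambda^\env}(\Lambda,X).
\]
This is a graded right module over the ring
$\HH^*(\Lambda)=\HH^*(\Lambda,\Lambda)$, and it is finite dimensional
in each degree.  The ring $\HH^*(\Lambda)$ is graded commutative
\cite{Gerstenhaber}.

For a $\Lambda$-module $M$, the functor $-\otimes^{\mathbf L}_\Lambda M$
gives a homomorphism of graded rings
$\varphi_M\colon\HH^*(\Lambda)\to\Ext^*_\Lambda(M,M)$.  We regard
$\Ext^*_\Lambda(M,N)$ as a right $\HH^*(\Lambda)$-module through
$\varphi_M$.  The left action through $\varphi_N$ agrees with this one
up to the usual sign \cite[Section~1]{SS}, so the side is immaterial in
the next definition.

\begin{defn}
The algebra $\Lambda$ \textbf{satisfies \Fg{}} if $\HH^*(\Lambda)$ is
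noetherian and the $\HH^*(\Lambda)$-module
$\Ext^*_\Lambda(\Lambda/\rad\Lambda,\Lambda/\rad\Lambda)$ is finitely
generated.
\end{defn}

The functor $E\colon X\mapsto aXa$ from $\Lambda$-bimodules to
$\Gamma$-bimodules is exact and sends $\Lambda$ to $\Gamma$.  It
therefore induces maps
\[
E^j_X\colon\HH^j(\Lambda,X)\lxr\HH^j(\Gamma,aXa)
\]
that are natural in $X$ and respect connecting homomorphisms and Yoneda
products.

\section{Eventually homological isomorphisms}
\label{sec:ext}

Here we prove part (i) of the Main Theorem.  The first lemma is used
again in Section~\ref{sec:sing}.

\begin{lem}
\label{lem:perfect}
Assume that $\pd_\Lambda T\le g<\infty$.  Let $C\in\Dm(\fmod\Lambda)$
be such that $eC$ is acyclic and $H^i(C)=0$ for $i<-s$.  Then $C$ is
perfect, and $\Hom(C,N[j])=0$ for every module $N$ and every $j>g+s$.
\end{lem}
\begin{proof}
We have $aH^i(C)=H^i(eC)=0$.  So the composition factors of $H^i(C)$
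are summands of $T$, and $\pd_\Lambda H^i(C)\le g$.  Both assertions
therefore hold for the complexes $H^i(C)[-i]$ with $i\ge-s$.  The
truncation triangles exhibit $C$ as an iterated extension of finitely
many of these.
\end{proof}

\begin{prop}
\label{prop:ext}
Assume that $\pd_\Lambda T\le g$ and $\pd_{\Gamma^\op}\Lambda a\le d$
for integers $g,d\ge0$.  Then $e^j$ is bijective for all modules $M$,
$N$ and all $j>g+d+1$.
\end{prop}
\begin{proof}
Let $Q\to aM$ be a projective resolution over $\Gamma$, let
$c\colon lQ\to M$ be the adjoint chain map, and let $C$ be its cone.
Under $elQ\cong Q$, the map $ec$ is the given resolution, so $eC$ is
acyclic.  Moreover $H^{-i}(lQ)=\Tor_i^\Gamma(\Lambda a,aM)$ vanishes
for $i>d$, so $H^i(C)=0$ for $i<-d-1$.  Consider the commutative square
\[
\xymatrix@C=4em{
\Hom(M,N[j])\ar[r]^{c^*}\ar[d]_{e^j} & \Hom(lQ,N[j])\ar[d]^{e}\\
\Hom(eM,eN[j])\ar[r]^{(ec)^*} & \Hom(elQ,eN[j]).
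}
\]
For $j>g+d+1$, Lemma~\ref{lem:perfect} gives
$\Hom(C,N[j])=0=\Hom(C,N[j+1])$, so the top map is bijective.  The
bottom map is bijective because $ec$ is a quasi-isomorphism.  Both $lQ$
and $elQ\cong Q$ are bounded above complexes of projective modules.
Hence the groups on the right may be computed in homotopy categories,
and there the right hand map is the adjunction isomorphism.  It follows
that $e^j$ is bijective.
\end{proof}

The converse direction rests on the following remark.

\begin{lem}
\label{lem:dimensions}
Let $e$ be an eventually homological isomorphism.  Then a
$\Lambda$-module $M$ has finite projective dimension if and only if the
$\Gamma$-module $aM$ does.  The same holds for injective dimension.
\end{lem}
\begin{proof}
Every $\Gamma$-module is isomorphic to one of the form $aN$.  So for
large $j$, the functor $\Ext^j_\Lambda(M,-)$ vanishes exactly when
$\Ext^j_\Gamma(aM,-)$ does, and likewise in the other variable.
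\end{proof}

\begin{thm}
\label{thm:ext}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Conditions $(\alpha)$ and $(\beta)$ hold.
\item[(b)] Conditions $(\gamma)$ and $(\delta)$ hold.
\item[(c)] The functor $e$ is an eventually homological isomorphism.
\end{enumerate}
When they hold, there is an integer $s\ge0$ such that $e^j$ is
bijective for all $M$, $N$ and all $j>s$.
\end{thm}
\begin{proof}
Assume (c), and apply Lemma~\ref{lem:dimensions} to $T$, to $\Lambda$
and to $D\Lambda$.  From $eT=0$ we get $(\alpha)$ and $(\gamma)$, from
$e\Lambda=a\Lambda$ we get $(\beta)$, and from
$eD\Lambda\cong D(\Lambda a)$ we get $(\delta)$.  Thus (c) implies (a)
and (b).

By Proposition~\ref{prop:ext}, statement (b) implies (c) and the final
assertion.

The duality $D$ takes the simple left modules annihilated by $a$ to the
simple right modules annihilated by $a$.  So (a) for $\Lambda$ is (b)
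for $\Lambda^\op$, and it implies (c) for $\Lambda^\op$.  Since $D$
preserves extension groups, with the arguments interchanged, and
$(DM)a\cong D(aM)$, this gives (c) for $\Lambda$.
\end{proof}

\section{Gorenstein algebras}
\label{sec:gor}

Recall that $\Lambda$ is \textbf{Gorenstein} if $\id_\Lambda\Lambda$
and $\pd_\Lambda D\Lambda$ are finite.  We now obtain part (iii) of the
Main Theorem.

\begin{thm}
\label{thm:gor}
If $e$ is an eventually homological isomorphism, then $\Lambda$ is
Gorenstein if and only if $\Gamma$ is Gorenstein.
\end{thm}
\begin{proof}
Induction on the length of a resolution shows that an artin algebra is
Gorenstein exactly when its modules of finite projective dimension
coincide with its modules of finite injective dimension.  By
Lemma~\ref{lem:dimensions} and the essential surjectivity of $e$, the
two classes coincide for $\Lambda$ if and only if they do for $\Gamma$.
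\end{proof}

\section{Singular equivalences}
\label{sec:sing}

In this section we prove part (ii) of the Main Theorem by writing down
a quasi-inverse.  The functor $l$ is applied to bounded complexes as
they stand, without first resolving them.

\begin{thm}
\label{thm:sing}
The functor $e$ induces an equivalence $\Dsg(\Lambda)\to\Dsg(\Gamma)$
if and only if $(\beta)$ and $(\gamma)$ hold.  In that case $l$ induces
a quasi-inverse.
\end{thm}
\begin{proof}
Since $e\Lambda=a\Lambda$, the functor $e$ preserves perfect complexes
exactly when $(\beta)$ holds.  If the induced functor is an
equivalence, then $eT=0$ forces $T$ to vanish in $\Dsg(\Lambda)$, which
is $(\gamma)$.

Conversely, assume $(\beta)$ and $(\gamma)$, and consider the triangle
functor
\[
\Kb(\fmod\Gamma)\xrightarrow{\ l\ }\Kb(\fmod\Lambda)\lxr\Dsg(\Lambda),
\]
where $\Kb$ denotes the bounded homotopy category.  If $Y$ is acyclic,
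then so is $elY\cong Y$, and $lY$ is perfect by
Lemma~\ref{lem:perfect}.  If $Y$ consists of projective modules, then
so does $lY$.  Our functor thus kills both kinds of complexes, and it
factors first through $\Db(\fmod\Gamma)$ and then through
$\Dsg(\Gamma)$.

Every morphism in a singularity category is a composite of chain maps
and inverses of chain maps.  Hence the unit $Y\to elY$ and the counit
$leX\to X$ remain natural on singularity categories.  The unit is an
isomorphism of complexes.  The counit becomes one after applying $e$,
so its cone is perfect by Lemma~\ref{lem:perfect}.  Therefore the
counit is an isomorphism in $\Dsg(\Lambda)$.
\end{proof}

\section{Finite generation of cohomology rings}
\label{sec:fg}

Throughout this section $k$ is a field.  We first compare the
Hochschild cohomology of $\Lambda$ and $\Gamma$ with arbitrary
coefficients.  We then restate \Fg{} in these terms and deduce part
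(iv) of the Main Theorem.

For $\Lambda$-modules $M$ and $N$, the space $\Hom_k(M,N)$ is a
bimodule via $(\lambda f\mu)(m)=\lambda f(\mu m)$.  Restriction to $aM$
gives an isomorphism of $\Gamma$-bimodules
\begin{equation}
\label{eq:corner}
a\Hom_k(M,N)a\cong\Hom_k(aM,aN),
\end{equation}
natural in $N$.  The isomorphism in the next lemma is classical
\cite[IX, Corollary~4.4]{CE}.

\begin{lem}
\label{lem:theta}
There is an isomorphism of graded $\HH^*(\Lambda)$-modules
\[
\theta\colon\Ext^*_\Lambda(M,N)\lxr\HH^*(\Lambda,\Hom_k(M,N)).
\]
Together with its counterpart for $\Gamma$, it identifies $e^j$ with
$E^j_{\Hom_k(M,N)}$.
\end{lem}
\begin{proof}
The functor $-\otimes_\Lambda M$ from bimodules to modules is left
adjoint to the exact functor $\Hom_k(M,-)$, so the derived functors are
adjoint as well.  Let $\theta$ be the adjunction isomorphism
\[
\Hom(\Lambda\otimes^{\mathbf L}_\Lambda M,N[j])\cong
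\Hom(\Lambda,\Hom_k(M,N)[j]).
\]
Its naturality in the first variable reads
$\theta(\xi\,\varphi_M(\eta))=\theta(\xi)\,\eta$, which is the asserted
linearity.

The unit of the adjunction at $\Lambda$ is the action map
$u_M\colon\Lambda\to\End_k(M)$, so $\theta(\xi)=\Hom_k(M,\xi)\circ u_M$.
Under \eqref{eq:corner} we have $E(u_M)=u_{aM}$, and therefore
\[
E\theta(\xi)=\Hom_k(aM,e\xi)\circ u_{aM}=\theta(e\xi).\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:hh}
Assume that the bimodule
$W=(\Lambda/\rad\Lambda)\otimes_k(\Lambda^\op/\rad\Lambda^\op)$ is
semisimple, and that $e^j$ is bijective for all $M$, $N$ and all $j>s$,
where $s\ge0$.  Then $E^j_X$ is bijective for every bimodule $X$ and
every $j>s+1$.
\end{prop}
\begin{proof}
We show by induction on the length of $X$ that $E^j_X$ is surjective
for $j=s+1$ and bijective for $j>s+1$.

We have $W\cong\Hom_k(M,N)$ with $M=D(\Lambda^\op/\rad\Lambda^\op)$ and
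$N=\Lambda/\rad\Lambda$.  By Lemma~\ref{lem:theta}, the claim holds for
$W$, and hence for its direct summands.  The kernel of the projection
$\Lambda^\env\to W$ is a nilpotent ideal.  So every simple bimodule is
a quotient of $W$, and by semisimplicity a summand.

If the claim holds for the outer terms of a short exact sequence of
bimodules, then it holds for the middle term.  Indeed, $E$ maps the
long exact sequence for $\HH^*(\Lambda,-)$ to the one for
$\HH^*(\Gamma,-)$, and the five lemma gives surjectivity for $j\ge s+1$
and injectivity for $j\ge s+2$.
\end{proof}

The following criterion applies to any finite dimensional algebra.  In
particular, the hypothesis on $W$ need not be checked for $\Gamma$.

\begin{lem}
\label{lem:criterion}
Let $n\ge1$, and let $S$ be a semisimple $\Lambda$-module containing a
copy of every simple module.  Then $\Lambda$ satisfies \Fg{} if and
only if $\HH^{\ge n}(\Lambda,\Lambda\oplus\End_k(S))$ is finitely
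generated over $R=\HH^*(\Lambda)$.
\end{lem}
\begin{proof}
The bimodule $\End_k(S)$ is a finite direct sum of bimodules
$\Hom_k(U,V)$ with $U$ and $V$ simple, and every pair $(U,V)$ occurs.
So the condition does not depend on $S$, and we take
$S=\Lambda/\rad\Lambda$.  By Lemma~\ref{lem:theta}, the module in
question is then
\[
R_{\ge n}\oplus\Ext^{\ge n}_\Lambda(S,S).
\]
If \Fg{} holds, this is a submodule of the noetherian module
$R\oplus\Ext^*_\Lambda(S,S)$, and so it is finitely generated.

Conversely, let both summands be finitely generated.  Then so is
$\Ext^*_\Lambda(S,S)$, since its part of degree less than $n$ is finite
dimensional.  Choose finitely many homogeneous generators of the ideal
$R_{\ge n}$ and a homogeneous basis of $R_{<n}$.  By induction on the
degree, using $n\ge1$, these elements generate $R$ as a $k$-algebra.  A
finitely generated graded commutative $k$-algebra is noetherian, by
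Hilbert's basis theorem.
\end{proof}

\begin{thm}
\label{thm:fg}
Assume that $e$ is an eventually homological isomorphism and that
$(\Lambda/\rad\Lambda)\otimes_k(\Lambda^\op/\rad\Lambda^\op)$ is a
semisimple $\Lambda^\env$-module.  Then $\Lambda$ satisfies \Fg{} if
and only if $\Gamma$ satisfies \Fg{}.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:ext} and Proposition~\ref{prop:hh}, there is an
integer $n\ge1$ such that $E^j_X$ is bijective for all $X$ and all
$j\ge n$.  Put $S=\Lambda/\rad\Lambda$.  Since
$\rad\Gamma=a(\rad\Lambda)a$, the $\Gamma$-module $aS$ is semisimple
and contains $aSa\cong\Gamma/\rad\Gamma$.  By \eqref{eq:corner}, the
functor $E$ gives an isomorphism
\[
\HH^{\ge n}(\Lambda,\Lambda\oplus\End_k(S))\cong
\HH^{\ge n}(\Gamma,\Gamma\oplus\End_k(aS))
\]
of $\HH^*(\Lambda)$-modules, where $\HH^*(\Lambda)$ acts on the right
hand side through the ring homomorphism
$E^*_\Lambda\colon\HH^*(\Lambda)\to\HH^*(\Gamma)$.

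This homomorphism is surjective in degrees at least $n$, so its image
has finite codimension.  Hence $\HH^*(\Gamma)$ is a finitely generated
$\HH^*(\Lambda)$-module, and the module above is finitely generated
over one of the two rings exactly when it is so over the other.  Now
apply Lemma~\ref{lem:criterion} to $(\Lambda,S)$ and to $(\Gamma,aS)$.
\end{proof}

\section{Comparison to earlier work}
\label{sec:comparison}

We close by saying which ideas come from earlier papers and which steps
of those papers are no longer needed.

\subsection{The original proof}

The paper \cite{PSS} also contains versions of parts (i)--(iii) for
abelian categories, and many applications.  We have treated only its
Main Theorem.  Lemma~\ref{lem:dimensions}, its use in
Theorems~\ref{thm:ext} and~\ref{thm:gor}, and the necessity in
Theorem~\ref{thm:sing} are essentially the arguments of \cite{PSS},
specialized to algebras.  The description of the simple bimodules is
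also taken from there.

For part (i), \cite{PSS} builds on the comparison of extension groups
in \cite{Psaroudakis}.  The sufficiency in part (ii) is due to Chen
\cite{Chen}.  Both \cite{Chen} and \cite{PSS} obtain it from the
description of $\Db(\fmod\Gamma)$ as a Verdier quotient of
$\Db(\fmod\Lambda)$, for which see \cite{Miyachi}.  Here
Lemma~\ref{lem:perfect} replaces both inputs.

The proof of part (iv) in \cite[Sections~6 and~7]{PSS} has three
stages.  A diagram of long extensions shows that $e$ and $E$ are
compatible with $\varphi_M$.  The comparison of extension groups is
then applied afresh to $\Lambda^\env$, and its hypotheses are verified
by means of the K\"unneth formula.  Finally, noetherianity and finite
generation are carried across isomorphisms of graded rings without
identity, by arguments with ascending chains and generators.  These
stages are replaced by an adjunction (Lemma~\ref{lem:theta}), the five
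lemma (Proposition~\ref{prop:hh}), and restriction of scalars along a
finite ring homomorphism (Theorem~\ref{thm:fg}).  The idea of
expressing \Fg{} through coefficients in bimodules goes back to
\cite[Proposition~1.4]{EHSST}.

\subsection{Later approaches}

Qin \cite{Qin20} proves an analogue of the Main Theorem for
recollements of derived categories of finite dimensional algebras.  The
cone of the derived counit is used there to compare extension groups,
just as in Proposition~\ref{prop:ext}.  The statement about \Fg{} in
\cite{Qin20} relies on the results on graded rings from \cite{PSS}.

The closest predecessor of Section~\ref{sec:sing} is
\cite[Theorem~4.1]{Qin21}.  There Qin inverts $e$ by its derived right
adjoint, observing that the cone of the unit is perfect.  One must then
check that this adjoint preserves bounded complexes and perfect
complexes, and both properties are immediate for the underived functor
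$l$.  Shen \cite{Shen} shows that the derived functor of $l$ gives a
singular equivalence under the different conditions $(\alpha)$ and
$(\delta)$.

When $\Lambda/\rad\Lambda$ is separable, \cite{Qin21} also promotes the
equivalence to a singular equivalence of Morita type with level.  Such
equivalences preserve \Fg{} between Gorenstein algebras, by a theorem
of Skarts\ae{}terhagen \cite{Ska}.  More recently, Han, Qin and Wang
\cite{HQW} have developed, over a field, a general theory of eventually
homological isomorphisms and singular equivalences based on
tensor-perfect complexes of bimodules.  It covers idempotents and
transfers both Gorensteinness and \Fg{}.  Like
Proposition~\ref{prop:hh}, it uses a semisimplicity hypothesis to
reduce questions about bimodules to one-sided modules.  These theories
reach well beyond corner algebras.  The proof above shows that the Main
Theorem itself needs no equivalence between categories of bimodules and
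no perfectness statement over the enveloping algebra.

\end{document}
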